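\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,longtable}
\usepackage[margin=2.5cm]{geometry}
\newcommand\g{\mathfrak g}
\renewcommand{\a}{\mathfrak a}
\renewcommand{\t}{\mathfrak t}
\newcommand\lfrak{\mathfrak l}
\newcommand\ufrak{\mathfrak u}
\newcommand\p{\mathfrak p}
\newcommand\z{\mathfrak z}
\newcommand\K{\mathbb K}
\newcommand\Q{\mathbb Q}
\newcommand\X{\mathfrak X}
\newcommand\A{\mathfrak A}
\newcommand\N{\mathcal N}
\newcommand\V{\mathcal V}
\newcommand\wX{\widetilde X}
\newcommand\wmu{\widetilde\mu}
\newcommand\Rad{\operatorname{R}}
\newcommand\GL{\operatorname{GL}}
\newcommand\SL{\operatorname{SL}}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\ad{\operatorname{ad}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Span{\operatorname{Span}}
\newcommand\Supp{\operatorname{Supp}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
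\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{defi}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\title[The comparison theorem for cotangent bundles]
{A short proof of the comparison theorem for cotangent bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give an elementary proof that a smooth quasiaffine variety with an
action of a connected reductive group has the same Cartan space, Weyl
group, weight lattice and root lattice as its cotangent bundle. This
includes Knop's theorem that the central valuation cone is a chamber
of the Weyl group defined by the moment map. The main step is to
compute one iterated Poisson bracket in two ways.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
This paper deals with two ways of attaching combinatorial data to an
action of a reductive group. The ground field $\K$ is algebraically
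closed and has characteristic zero.

Let $G$ be a connected reductive group and $X_0$ a smooth irreducible
quasiaffine $G$-variety. The field $\K(X_0)$ gives rise to a {\it
weight lattice} and a {\it Cartan space} (through its semiinvariants
under a Borel subgroup), to a {\it Weyl group} (through its invariant
valuations) and to a {\it root lattice} (through its equivariant
automorphisms). Four objects with the same names can be read off from
a cross-section $\Sigma$ of the moment map of $X=T^*X_0$. The
comparison theorem of Losev, \cite{Losev}, Section 7, says that the
two quadruples agree for a suitable $\Sigma$.

The hard part of that theorem concerns the Weyl groups. In
\cite{Losev} it is taken from Knop's paper \cite{Knop94}, by way of
\cite{Tim06}, Remark 5. Knop constructs a torus action on a finite
cover of an open part of $X$, and calls the projections of its orbits
to $X_0$ flats. He then determines how generic flats approach the
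boundary in equivariant embeddings of $X_0$, using logarithmic
cotangent bundles. The exposition in \cite{Tim11}, \S\S22,23, follows
the same route, and we know of no other proof in this generality. The
weaker statement that the valuation cone is a chamber of {\it some}
reflection group is due to Brion, \cite{Brion}, for spherical
varieties and to Knop, \cite{Knop93}, in general. For other approaches
to it in the spherical case see \cite{Knop14},\cite{KS}. The equality
of the root lattices goes back to \cite{Knop96}. Its proof in
\cite{Losev} uses the equality of the Weyl groups together with
results of \cite{Knop93},\cite{Knop96} on the group of central
automorphisms.

Our proof uses none of these results. It needs no boundary divisors or
degenerations, and it quotes only textbook facts on algebraic groups.
The idea is the following. Let $\a$ be the Cartan space and $W$ the
Weyl group of $\Sigma$. Pull back a highest vector $f\in\K[X_0]$ of
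weight $\lambda$ to Knop's cover and expand it into eigenfunctions of
the torus, $f=\sum f_\chi$. A homogeneous polynomial $p\in\K[\a]^W$ of
degree $d$ defines a function $F$ on $X$, and the $d$-fold Poisson
brackets are
$$
\{f,\ldots\{f,F\}\ldots\}=d!\,p(\lambda)f^d,\qquad
\{f_\chi,\ldots\{f_\chi,F\}\ldots\}=d!\,p(\chi)f_\chi^d.
$$
If $\chi$ is a vertex of the Newton polytope of $f$, then the second
bracket is the term of weight $d\chi$ in the first. So
$p(\chi)=p(\lambda)$ for all $p$, that is, $\chi\in W\lambda$. This
makes the valuations defined by one-parameter subgroups of the torus
explicit, and the equality of the Weyl groups follows.

Most of the constructions we use are known, and we reprove what we
need about them. Cross-sections come from \cite{GS}. Logarithmic
differentials of semiinvariants, the slices they define, the cover and
its torus action come from \cite{Knop94}; see also
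\cite{Vinberg},\cite{Tim06}. The functions $F$ appear in
\cite{Knop90}. Producing invariant valuations from generic translates
of curves is an idea of \cite{LV}, applied to flats in \cite{Knop94}.
Our statement on Newton polytopes is an algebraic counterpart of
Knop's description of the closure of a generic flat. What we believe
to be new is its proof by Poisson brackets and the resulting short
path to the theorem.

The paper is organized as follows. Sections \ref{S_notation} and
\ref{S_prelim} fix the notation and list the facts we quote. In
Section \ref{S_inv} we recall the two sets of invariants and state the
comparison theorem, Theorem \ref{Thm:main}. In Section \ref{S_cross}
we construct $\Sigma$ and compare the Cartan spaces and the weight
lattices. Section \ref{S_Newton} contains the bracket computation
(Proposition \ref{Prop:Newton}). The Weyl groups are compared in
Section \ref{S_Weyl}. The root lattices are compared in Section
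\ref{S_root}, which is independent of the two sections before it.

\section{Notation and conventions}\label{S_notation}
Lie algebras of groups $G,L,P,\ldots$ are written
$\g,\lfrak,\p,\ldots$. Groups act on functions by
$(gf)(x)=f(g^{-1}x)$. In the reductive group $G$ we fix a Borel
subgroup $B$ and a maximal torus $T\subset B$. We also fix a
nondegenerate invariant symmetric form $(\cdot,\cdot)$ on $\g$ that is
rational and positive definite on $\t(\Q)$. It identifies $\g^*$ with
$\g$, so weights become elements of $\t(\Q)$. Valuations are trivial
on $\K^\times$, and the trivial valuation is allowed.
\begin{longtable}{p{3cm} p{11.5cm}}
$G^\circ$& the identity component of $G$.\\
$G*_LY$& the quotient of $G\times Y$ by the action
$l(g,y)=(gl^{-1},ly)$ of $L$; the image of $(g,y)$ is written $[g,y]$.\\
$N_G(L,Y)$& the group of all $g\in G$ with $gLg^{-1}=L$ and $gY=Y$.\\
$\Rad_u(H)$& the unipotent radical of $H$.\\
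$V^{(B)}$, $V^{(B)}_\lambda$& the set of nonzero $B$-eigenvectors in
$V$, resp., of those having weight $\lambda$.\\
$Z(L)$, $\z(\lfrak)$& the centers of $L$ and $\lfrak$.\\
$Z_G(\cdot)$, $\z_\g(\cdot)$& centralizers in $G$ and $\g$.\\
$\xi_s$& the semisimple part of $\xi\in\g$.\\
$\xi_*$& the velocity vector field of $\xi\in\g$.
\end{longtable}

\section{Preliminaries}\label{S_prelim}
From now on $X_0$ is a smooth irreducible quasiaffine $G$-variety,
$R=\K[X_0]$ and $X=T^*X_0$. We view $R$ as a subalgebra of $\K[X]$.

Let $\theta$ be the tautological 1-form on $X$ and $\omega=-d\theta$.
The moment map $\mu:X\to\g$ is defined by $(\mu,\xi)=\theta(\xi_*)$,
$\xi\in\g$. It is $G$-equivariant and linear on the fibers of $X$. For
a function $h$ let $\zeta_h$ be the vector field with
$\omega(\zeta_h,\cdot)=dh$, and put $\{h,h'\}=\langle
dh',\zeta_h\rangle$, $\ad(h)=\{h,\cdot\}$. In canonical coordinates
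one sees that
\begin{equation}\label{eq:vertical}
\{f,F\}(x,\beta)=\frac{d}{dt}\Big|_{t=0}F(x,\beta-t\,d_xf),
\qquad f\in R,\ F\in\K[X].
\end{equation}
Cartan's formula shows that
\begin{equation}\label{eq:Cartan}
\{\theta(\zeta),h\}=\langle dh,\zeta\rangle
\quad\text{for any vector field $\zeta$ preserving $\theta$.}
\end{equation}
The bracket is defined, and (\ref{eq:Cartan}) holds, on any variety
\'etale over $X$ as well.

Besides highest weight theory and the Chevalley restriction theorem,
we use three general facts about an action of a linear algebraic group
$H$ on an irreducible variety $Z$, see \cite{PV}, \S\S1,2.
\begin{itemize}
\item[(F1)] $\K[Z]$ is a rational $H$-module. If $Z$ is quasiaffine,
then it is a dense open $H$-stable subset of an affine $H$-variety.
\item[(F2)] The transcendence degree of $\K(Z)^H$ is the minimal
codimension of an $H$-orbit (Rosenlicht).
\item[(F3)] If $H$ is unipotent and $Z$ is affine, then all orbits are
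closed.
\end{itemize}

\section{Combinatorial invariants}\label{S_inv}
In this section we recall the definitions from \cite{Losev} and state
the theorem. Until that statement $G$ is connected. We begin with the
invariants of $X_0$.

\begin{defi}
The {\it weight lattice} $\X_{G,X_0}$ is the group of weights of
elements of $\K(X_0)^{(B)}$. Its span $\a_{G,X_0}\subset\t$ is the
{\it Cartan space}. Put $A_{G,X_0}=\Hom(\X_{G,X_0},\K^\times)$. We
abbreviate these to $\X,\a,A$.
\end{defi}

\begin{defi}\label{Def:Weyl}
A $G$-invariant discrete $\Q$-valued valuation $\nu$ of $\K(X_0)$ is
{\it central} if it is trivial on $\K(X_0)^B$. In this case there is a
unique $\overline\nu\in\a(\Q)$ with $\nu(f)=(\overline\nu,\lambda)$
for all $\lambda\in\X$, $f\in\K(X_0)^{(B)}_\lambda$. The set $\V$ of
all $\overline\nu$ is the {\it central valuation cone}. The {\it Weyl
group} $W_{G,X_0}\subset\GL(\a)$ is generated by the orthogonal
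reflections in the facets of $\V$.
\end{defi}

We do not assume that $\V$ is a polyhedral cone or that $W_{G,X_0}$ is
finite. Both facts will come out of the proof.

\begin{defi}
An automorphism $\varphi$ of a nonempty open $G$-stable subset of
$X_0$ is {\it central} if it commutes with $G$ and there is $a\in A$
such that $\varphi f=\lambda(a)f$ for all $\lambda\in\X$,
$f\in\K(X_0)^{(B)}_\lambda$. Let $\A_{G,X_0}\subset A$ be the set of
all $a$ arising in this way. Its annihilator
$\Lambda_{G,X_0}\subset\X$ is the {\it root lattice}.
\end{defi}

We turn to the invariants of $X$. For a Levi subgroup $L\subset G$ put
$\lfrak^{pr}=\{\xi\in\lfrak\mid\z_\g(\xi_s)\subset\lfrak\}$. The
irreducible components of $\mu^{-1}(\lfrak^{pr})$ are the {\it
$L$-cross-sections} of $X$. They are stable under $L$ and under the
fiberwise action of $\K^\times$, since these groups are connected. One
calls $L$ the {\it principal centralizer} of $X$ if $Z_G(\mu(y)_s)$ is
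conjugate to $L$ for general $y\in X$.

\begin{defi}
Let $L$ be the principal centralizer and $\Sigma$ an
$L$-cross-section.
\begin{enumerate}
\item The {\it Cartan space} $\a_{G,X}^{(\Sigma)}$ is the closure of
the orthogonal projection of $\mu(\Sigma)$ to $\z(\lfrak)$. The {\it
Weyl group} $W_{G,X}^{(\Sigma)}$ is the group of transformations of
this space induced by $N_G(L,\Sigma)$.
\item The torus $A_{G,X}^{(\Sigma)}$ is the quotient of $Z(L)^\circ$
by the kernel of its action on $\Sigma$. Its character group is the
{\it weight lattice} $\X_{G,X}^{(\Sigma)}$.
\item Let $\A_{G,X}^{(\Sigma)}$ consist of those $a\in
A_{G,X}^{(\Sigma)}$ whose action on $\Sigma$ extends to a
$G$-equivariant automorphism of $X$ preserving $\omega$ and $\mu$. Its
annihilator in $\X_{G,X}^{(\Sigma)}$ is the {\it root lattice}
$\Lambda_{G,X}^{(\Sigma)}$.
\end{enumerate}
\end{defi}

From now on $L=Z_G(\a)$ and $P=BL$. The set
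$\a^{pr}=\a\cap\lfrak^{pr}$ is dense and open in $\a$ and consists of
the $\xi\in\a$ with $Z_G(\xi)=L$. Let $\X^+$ be the monoid of weights
of $R^{(B)}$.

\begin{Lem}\label{Lem:basic}
\begin{enumerate}
\item Each element of $\K(X_0)^{(B)}$ is a ratio of two elements of
$R^{(B)}$. So $\X^+$ generates $\X$ and is Zariski dense in $\a$.
\item $P$ is a parabolic subgroup with Levi subgroup $L$, and all
elements of $R^{(B)}$ are $P$-semiinvariant.
\item Put $U=\Rad_u(P)$. The field $\K(X_0)^U$ is generated by
$R^{(B)}$.
\item The map $U\times\a^{pr}\to\a^{pr}+\ufrak$,
$(u,\xi)\mapsto\Ad(u)\xi$, is an isomorphism, and
$\Ad(U)\xi=\xi+\ufrak$ for $\xi\in\a^{pr}$.
\end{enumerate}
\end{Lem}
\begin{proof}
{\it Assertion 1.} For $h\in\K(X_0)$ the ideal $I_h=\{r\in R\mid rh\in
R\}$ is nonzero, as $X_0$ is quasiaffine. If $h$ is $B$-semiinvariant,
then $I_h$ is $B$-stable and so meets $R^{(B)}$. A monoid spanning
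$\a$ is dense because it contains all nonnegative integral
combinations of a basis.

{\it Assertion 2.} Elements of $\X^+$ are dominant. Hence $L$ is the
centralizer of a dominant weight, namely, of the sum of a finite
subset of $\X^+$ spanning $\a$. This gives the first claim. The second
holds because $\X^+$ is orthogonal to the roots of $L$.

{\it Assertion 3.} If $h$ is $U$-invariant, then $I_h^U\neq0$. So
$\K(X_0)^U$ is the fraction field of $R^U$. The highest vectors of the
$L$-module $R^U$ lie in $R^{(B)}$, so by assertion 2 they generate
one-dimensional submodules. Hence they span $R^U$.

{\it Assertion 4.} The orbit $\Ad(U)\xi\subset\xi+\ufrak$ is free, and
it is closed by (F3). So it equals $\xi+\ufrak$, and our map is a
bijective morphism of smooth irreducible varieties.
\end{proof}

Thus $\X$ consists of characters of $L$. If $L_0$ denotes their common
kernel, then $A=L/L_0$, and $Z(L)^\circ$ maps onto $A$. For an open
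$P$-stable subset $X_0'\subset X_0$ put
$$
\N(P,X_0')=\mu^{-1}(\p)\cap T^*X_0'.
$$
Since $\p=\ufrak^\perp$, the fiber of $\N(P,X_0')$ over $x$ is the
annihilator of $\ufrak_*x$.

If $G$ is disconnected, then $L$, $P$ and the principal centralizer
are by definition those of $G^\circ$.

\begin{Thm}[The comparison theorem]\label{Thm:main}
Let $G$ be a reductive group, $X_0$ a smooth irreducible quasiaffine
$G$-variety and $X=T^*X_0$.
\begin{enumerate}
\item The principal centralizer of $X$ is $L$.
\item For a suitable open $P$-stable subset $X_0'\subset X_0$, exactly
one $L$-cross-section $\Sigma$ meets $\N(P,X_0')$.
\item For connected $G$ one has
\begin{gather*}
\a_{G,X_0}=\a_{G,X}^{(\Sigma)},\qquad
A_{G,X_0}=A_{G,X}^{(\Sigma)},\qquad
\X_{G,X_0}=\X_{G,X}^{(\Sigma)},\\
W_{G,X_0}=W_{G,X}^{(\Sigma)},\qquad
\Lambda_{G,X_0}=\Lambda_{G,X}^{(\Sigma)}.
\end{gather*}
\end{enumerate}
\end{Thm}

The theorem follows from Propositions \ref{Prop:cross},
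\ref{Prop:Weyl} and \ref{Prop:root}. Assertions 1 and 2 involve only
$G^\circ$, so in the rest of the paper $G$ is connected.

\section{The distinguished cross-section}\label{S_cross}
By assertion 3 of Lemma \ref{Lem:basic}, the field $\K(X_0)^U$ has a
transcendence basis $s_1,\ldots,s_m\in R^{(B)}$. Let $\lambda_i$ be
the weight of $s_i$. Let $X_0'$ be the set of points $x$ such that all
$s_i(x)$ are nonzero, the $d_xs_i$ are linearly independent, and $Ux$
has codimension $m$. By (F2) it is nonempty and open, and it is
$P$-stable. Put $\N=\N(P,X_0')$. The $d_xs_i$ form a basis of the
fiber of $\N$ over $x$. So we get an isomorphism
\begin{equation}\label{eq:sigma}
X_0'\times\K^m\to\N,\qquad
(x,c)\mapsto\sigma_c(x)=-\sum_{i=1}^m c_i\frac{d_xs_i}{s_i(x)}.
\end{equation}
It is $P$-equivariant, with $P$ acting trivially on $\K^m$. We regard
$c_1,\ldots,c_m$ as functions on $\N$.

For $f\in R^{(B)}_\lambda$ and $\eta\in\p$ we have $\langle
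df,\eta_*\rangle=-(\lambda,\eta)f$. As $\p^\perp=\ufrak$, it follows
that
\begin{equation}\label{eq:mu}
\mu(-d_xf)\in f(x)\lambda+\ufrak,\qquad
\mu(\sigma_c(x))\in\sum_{i=1}^m c_i\lambda_i+\ufrak.
\end{equation}
In particular, $\mu(\N)\subset\a+\ufrak$. Since $d_xf\in\N$ for $x\in
X_0'$, the two inclusions also show that every $\lambda\in\X^+$ is a
linear combination of the $\lambda_i$. So the $\lambda_i$ span $\a$.

\begin{Prop}\label{Prop:cross}
\begin{enumerate}
\item Exactly one $L$-cross-section $\Sigma$ meets $\N$. The set
$\Sigma'=\Sigma\cap\N$ is open in $\Sigma$, the action map
$U\times\Sigma'\to\N$ is an open embedding, and $\mu(\Sigma)=\a^{pr}$.
\item No nonzero element of $R^U$ vanishes identically on $\Sigma$.
The field $\K(\Sigma)$ is generated by the restrictions of $R^{(B)}$
and $c_1,\ldots,c_m$. The kernel of the action of $L$ on $\Sigma$ is
$L_0$.
\item Put $\wX=G*_L\Sigma$. The morphism $\rho:\wX\to X$,
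$[g,y]\mapsto gy$, is \'etale. The set $G\Sigma$ is dense in $X$, and
$L$ is the principal centralizer.
\item Let the finite group $W=N_G(L,\Sigma)/L$ act on $\wX$ by
$n[g,y]=[gn^{-1},ny]$. Then $\K(\wX)^W=\K(X)$.
\end{enumerate}
\end{Prop}
\begin{proof}
Put $Y=\mu^{-1}(\lfrak^{pr})$.

{\it Assertion 1.} The set $\Sigma'=Y\cap\N$ equals $Y\cap T^*X_0'$,
so it is open in $Y$. By (\ref{eq:mu}) it also equals
$\N\cap\mu^{-1}(\a^{pr})$. Assertion 4 of Lemma \ref{Lem:basic} now
gives
$$
U\times\Sigma'\cong\N\cap\mu^{-1}(\a^{pr}+\ufrak)
=\Big\{\sigma_c(x)\ \Big|\ \sum c_i\lambda_i\in\a^{pr}\Big\}.
$$
As the $\lambda_i$ span $\a$, this is a nonempty open subset of the
irreducible variety $\N$, and $\mu(\Sigma')=\a^{pr}$. So $\Sigma'$ is
irreducible, and its closure $\Sigma$ in $Y$ is the only component of
$Y$ meeting $\N$. Finally, $\mu(\Sigma)\subset\a\cap\lfrak^{pr}$.

{\it Assertion 2.} By assertion 1 and (\ref{eq:sigma}), restriction is
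an $L$-equivariant isomorphism from
$\K(\N)^U=\K(X_0)^U(c_1,\ldots,c_m)$ onto $\K(\Sigma)$. Now apply
assertion 3 of Lemma \ref{Lem:basic}. An element of $L$ fixes all the
listed generators if and only if it lies in $L_0$.

{\it Assertion 3.} For $\xi\in\lfrak^{pr}$ the operator $[\xi,\cdot]$
is invertible on $\g/\lfrak$. So the morphism $G*_L\lfrak^{pr}\to\g$
is \'etale. Its base change along $\mu$ is $G*_LY\to X$. Hence $Y$ is
smooth, its irreducible components are disjoint, and $\rho$ is
\'etale. In particular, $G\Sigma$ is open. It remains to note that
$\mu(y)$ is semisimple with centralizer $L$ for every $y\in\Sigma$.

{\it Assertion 4.} Suppose $gy=y'$ with $y,y'\in\Sigma$. Both $\mu(y)$
and $\mu(y')$ have centralizer $L$, so $g$ normalizes $L$. Then
$g\Sigma$ is a component of $Y$ meeting $\Sigma$, whence $g\in
N_G(L,\Sigma)$. Thus the nonempty fibers of $\rho$ are the $W$-orbits.
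Since $W$ acts freely, $\rho$ has degree $\#W$, and the claim follows.
\end{proof}

This proves assertions 1 and 2 of Theorem \ref{Thm:main}. It also
gives $\a_{G,X}^{(\Sigma)}=\a$ and $A_{G,X}^{(\Sigma)}=L/L_0=A$, and
hence $\X_{G,X}^{(\Sigma)}=\X$.

The group $N_G(L,\Sigma)$ preserves $\a=\overline{\mu(\Sigma)}$ and
normalizes $L_0$. So $W$ acts on $A$ and $\X$, and acts on $\a$ by
orthogonal transformations. The last action is faithful because
$L=Z_G(\a)$. Thus $W=W_{G,X}^{(\Sigma)}$.

\section{Newton polytopes}\label{S_Newton}
In this section we work on the irreducible variety $\wX$. We pull back
$\theta$ along $\rho$ and regard $\K[X]$ as a Poisson subalgebra of
$\K[\wX]$. Put
$$
a[g,y]=[g,ay],\quad a\in A,\qquad\qquad \wmu([g,y])=\mu(y)\in\a.
$$
The action of $A$ is well defined because $L$ acts on $\Sigma$ through
the commutative group $A$. It commutes with $G$ and makes $\K[\wX]$ an
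$\X$-graded domain. We write $h_\chi$ for the component of $h$ of
weight $\chi$.

\begin{defi}
The {\it support} of $f\in R$ is $\Supp f=\{\chi\in\X\mid
f_\chi\neq0\}$. Its convex hull is the {\it Newton polytope} of $f$.
\end{defi}

\begin{Prop}\label{Prop:Newton}
Let $f\in R^{(B)}_\lambda$. Then $W\lambda\subset\Supp f$, and the
Newton polytope of $f$ is the convex hull of $W\lambda$.
\end{Prop}

We need two lemmas. The first computes a bracket on $X$, and the
second computes it on $\wX$. In both, $p\in\K[\a]^W$ is homogeneous of
degree $d>0$ and $F=p\circ\wmu$.

\begin{Lem}\label{Lem:down}
If $f\in R^{(B)}_\lambda$, then $\ad(f)^dF=d!\,p(\lambda)f^d$.
\end{Lem}
\begin{proof}
The function $F$ is $W$-invariant, so it lies in $\K(X)$. By the
Chevalley restriction theorem, $p$ is integral over the restriction of
$\K[\g]^G$ to $\a$. For $q\in\K[\g]^G$ the function $q\circ\wmu$ is
the pull-back of $q\circ\mu\in\K[X]$. So $F$ is integral over $\K[X]$.
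As $X$ is smooth, $F\in\K[X]$.

We have $F(gy)=p(\mu(y))$ for $g\in G$, $y\in\Sigma$. Since $\Sigma$
is $\K^\times$-stable and $G\Sigma$ is dense, $F$ is a homogeneous
polynomial of degree $d$ on each fiber of $X$. By (\ref{eq:vertical}),
$\ad(f)^dF$ is therefore the function $x\mapsto d!\,F(-d_xf)$ on
$X_0$.

On $U\Sigma'$, and by density on all of $\N$, the function $F$ is
obtained by applying $p$ to the $\a$-component of $\mu\in\a+\ufrak$.
So (\ref{eq:mu}) gives $F(-d_xf)=p(f(x)\lambda)=p(\lambda)f(x)^d$ for
$x\in X_0'$.
\end{proof}

\begin{Lem}\label{Lem:up}
The torus $A$ preserves the Poisson bracket on $\wX$. If $h\in\K[\wX]$
has weight $\chi$ under $A$, then $\ad(h)^dF=d!\,p(\chi)h^d$.
\end{Lem}
\begin{proof}
Pull back $\theta$ to $G\times\Sigma$ along $(g,y)\mapsto gy$. Its
value on the tangent vector $(g\xi,\tau)$ at $(g,y)$, where $\xi\in\g$
and $\tau\in T_y\Sigma$, is
$$
(\mu(y),\xi)+\theta_y(\tau).
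$$
Both $\mu|_\Sigma$ and $\theta|_\Sigma$ are $L$-invariant. So $A$
preserves $\theta$ on $\wX$, and hence the bracket.

Let $\eta\in\a$, and let $\zeta$ be its velocity field for the action
of $A$ on $\wX$. Taking $\xi=0$, $\tau=\eta_*y$ above, we get
$\theta(\zeta)=(\wmu,\eta)$. By (\ref{eq:Cartan}),
$$
\{h,(\wmu,\eta)\}=-\langle dh,\zeta\rangle=(\chi,\eta)h.
$$
The Leibniz rule gives $\{h,q\circ\wmu\}=h\cdot(\partial_\chi
q)\circ\wmu$ for all $q\in\K[\a]$, where $\partial_\chi$ is the
derivative in the direction $\chi$. Apply this $d$ times, using
$\{h,h\}=0$ and $\partial_\chi^dp=d!\,p(\chi)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:Newton}]
The restriction of $f$ to the $A$-stable subvariety
$\Sigma=\{[1,y]\}\subset\wX$ is nonzero and has weight $\lambda$. So
$\lambda\in\Supp f$. The action of $W$ on $\wX$ fixes $f$ and
satisfies $w(az)=w(a)w(z)$ for $a\in A$, $z\in\wX$. So $\Supp f$ is
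$W$-stable and contains $W\lambda$.

Let $\chi$ be a vertex of the Newton polytope. A sum of $d$ elements
of $\Supp f$ equals $d\chi$ only if each of them equals $\chi$. Now
take the components of weight $d\chi$ in the identity of Lemma
\ref{Lem:down}. Since $F$ has weight $0$ and the bracket respects the
grading, we obtain
$$
\ad(f_\chi)^dF=d!\,p(\lambda)f_\chi^d.
$$
By Lemma \ref{Lem:up}, the left hand side is $d!\,p(\chi)f_\chi^d$.
Hence $p(\chi)=p(\lambda)$ for all homogeneous $p\in\K[\a]^W$. The
invariants of a finite group separate its orbits, so $\chi\in
W\lambda$.
\end{proof}

\begin{Ex}
Let $G=\SL_2$ with positive root $\alpha$, and let
$X_0=\{x\in\g\mid\det x=-1\}$. Then $X=\{(x,\xi)\in
X_0\times\g\mid(x,\xi)=0\}$ and $\mu(x,\xi)=\xi$. The only
cross-section consists of the pairs with $\xi\in\t\setminus\{0\}$ and
$x=\left(\begin{smallmatrix}0&b\\b^{-1}&0\end{smallmatrix}\right)$, so
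$W=\{\pm1\}$. Let $f$ be a linear function on $\g$ that is a highest
vector of weight $\alpha$. The restrictions of its $G$-translates to
$\Sigma$ span $\K b+\K b^{-1}$, so $\Supp f=\{\alpha,-\alpha\}$.
\end{Ex}

\section{Weyl groups}\label{S_Weyl}
Here we show that $\V$ is a fundamental domain for $W$. Proposition
\ref{Prop:Newton} will provide enough central valuations. The next
lemma will show that there are not too many.

\begin{Lem}\label{Lem:bound}
Let $\nu$ be a central valuation and $f\in R\setminus\{0\}$. Then
$(\overline\nu,\chi)\geqslant\nu(f)$ for all $\chi\in\Supp f$.
\end{Lem}
\begin{proof}
It suffices to find $\widehat h\in\K(X_0)^{(B)}_\chi$ with
$\nu(\widehat h)\geqslant\nu(f)$. Note that for any $r\in R$ we have
$\nu\geqslant\nu(r)$ on the $G$-module $\Span(Gr)$, because $\nu$ is
$G$-invariant.

Put $M=\Span(Gf)$. Since $f_\chi\neq0$, there is $g\in G$ with
$(gf)_\chi|_\Sigma\neq0$. Let $h\in M$ be the component of $gf$ of
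weight $\chi$ for the action of $T$ on $M$. As $T$ acts on $\Sigma$
through $A$, we have $h|_\Sigma=(gf)_\chi|_\Sigma$. So there is a
point $\sigma_c(x_0)\in\Sigma'$ with $h(x_0)\neq0$.

Fix this $c$ and put $\psi=\mu\circ\sigma_c$,
$\xi=\psi(x_0)\in\a^{pr}$. By (\ref{eq:mu}), $\psi$ is a
$P$-equivariant morphism $X_0'\to\xi+\ufrak$. Its coordinates are
$$
(\psi,\eta)=\sum_{i=1}^m c_i\frac{\eta s_i}{s_i},\qquad\eta\in\g.
$$
Since $\eta s_i\in\Span(Gs_i)$, the valuation $\nu$ is nonnegative on
them.

By assertion 4 of Lemma \ref{Lem:basic}, $\psi(x)=\Ad(u(x))\xi$ for a
unique $u(x)\in U$, which depends polynomially on $\psi(x)$. Put
$$
\widehat h(x)=h(u(x)^{-1}x)=(u(x)h)(x).
$$
The last expression is a combination of elements of $M$ whose
coefficients are polynomials in $\psi$. So $\nu(\widehat
h)\geqslant\nu(f)$.

We have $u(x_0)=1$, so $\widehat h\neq0$. Further, $u(u'x)=u'u(x)$ for
$u'\in U$ and $u(tx)=tu(x)t^{-1}$ for $t\in T$. So $\widehat h$ is
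$U$-invariant and has weight $\chi$ under $T$. By assertion 3 of Lemma
\ref{Lem:basic}, $\Rad_u(B)$ acts trivially on $\K(X_0)^U$. Hence
$\widehat h\in\K(X_0)^{(B)}_\chi$.
\end{proof}

\begin{Prop}\label{Prop:Weyl}
The set $\V$ is a polyhedral cone of full dimension that meets every
$W$-orbit in $\a(\Q)$ exactly once. The reflections in its facets
generate $W$. Thus $W_{G,X_0}=W_{G,X}^{(\Sigma)}$.
\end{Prop}
\begin{proof}
For $\lambda\in\X^+$ put
$$
C_\lambda=\{v\in\a(\Q)\mid(v,\lambda)\leqslant(wv,\lambda)
\text{ for all }w\in W\},
$$
and let $C$ be the intersection of all $C_\lambda$.

{\it Step 1.} Let $\nu$ be central and $f\in R^{(B)}_\lambda$. Since
$W\lambda\subset\Supp f$, Lemma \ref{Lem:bound} gives
$(\overline\nu,w^{-1}\lambda)\geqslant\nu(f)=(\overline\nu,\lambda)$
for all $w\in W$. Hence $\V\subset C$. If $v$ and $wv$ both lie in
$C$, then $v-wv$ is orthogonal to $\X^+$, so $v=wv$. Thus $C$ meets
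every orbit at most once.

{\it Step 2.} For $v\in\a(\Q)$ and $f\in R\setminus\{0\}$ put
$$
\nu(f)=\min\{(v,\chi)\mid\chi\in\Supp f\}.
$$
Since $\K[\wX]$ is a graded domain and $G$ preserves the grading,
$\nu$ extends to a $G$-invariant discrete valuation of $\K(X_0)$. By
Proposition \ref{Prop:Newton},
$$
\nu(f)=\min_{w\in W}(wv,\lambda),\qquad f\in R^{(B)}_\lambda.
$$
This depends only on $\lambda$, so $\nu$ is central by assertion 1 of
Lemma \ref{Lem:basic}. The same formula shows that the finitely many
subspaces $(\overline\nu-wv)^\perp\subset\a$, $w\in W$, cover the
Zariski dense set $\X^+$. One of them is therefore all of $\a$, that
is, $\overline\nu\in Wv$. So $\V$ meets every orbit. Together with
Step 1, this shows that $\V=C$ and that $C$ meets every orbit exactly
once.

{\it Step 3.} The rest is a standard argument with Dirichlet domains.
By density, there is $\lambda\in\X^+$ with trivial stabilizer in $W$.
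The interior of the polyhedral cone $C_\lambda$ is given by the strict
inequalities for $w\neq1$, and it contains $-\lambda$. An interior
point is the only point of its orbit in $C_\lambda$. As its orbit
meets $C\subset C_\lambda$, it lies in $C$. Since $C$ is closed,
$C=C_\lambda$.

Each facet of $C$ is cut out by an equation
$(v,\lambda)=(wv,\lambda)$ with $w\neq1$. For $v$ in this facet we
have $wv\in C_\lambda=C$, so $wv=v$. Hence $w$ is the reflection in
the facet. Let $W'\subset W$ be the subgroup generated by these
reflections. Take $w\in W$ and an interior point $v$ of $C$, and
choose $w'\in W'$ minimizing $(w'wv,\lambda)$. Then $w'wv$ satisfies
the inequalities of all facets, so it lies in $C$. This forces
$w'w=1$. Thus $W'=W$.
\end{proof}

\begin{Rem}
The cone $\V$ is bounded by mirrors of the reflection group $W$, and
no mirror meets its interior. So it is a Weyl chamber. We have thus
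also reproved, for smooth quasiaffine $X_0$, the theorem of Brion and
Knop that $\V$ is defined by linearly independent inequalities and
that $W_{G,X_0}$ is a finite group preserving $\X$.
\end{Rem}

\section{Root lattices}\label{S_root}
Both root lattices are annihilators of subsets of $A$. So the next
proposition gives $\Lambda_{G,X_0}=\Lambda_{G,X}^{(\Sigma)}$ and
finishes the proof of Theorem \ref{Thm:main}. The argument for
(a)$\Rightarrow$(b) and the use of the action of $\K^\times$ in
(c)$\Rightarrow$(a) follow \cite{Losev}, Section 7.

\begin{Prop}\label{Prop:root}
For $a\in A$ the following are equivalent.
\begin{itemize}
\item[(a)] $a\in\A_{G,X_0}$.
\item[(b)] There is a $G$-equivariant automorphism $\varphi$ of $X_0$
with $\varphi f=\lambda(a)f$ for all $\lambda\in\X^+$, $f\in
R^{(B)}_\lambda$.
\item[(c)] $a\in\A_{G,X}^{(\Sigma)}$.
\end{itemize}
\end{Prop}
\begin{proof}
(a)$\Rightarrow$(b). Let $\varphi$ be a central automorphism of an
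open subset of $X_0$ corresponding to $a$. It acts on $\K(X_0)$,
commutes with $G$ and rescales each highest vector. So it maps every
$G$-submodule of $R$ onto itself. By (F1), $X_0$ is a dense open
$G$-stable subset of an affine $G$-variety $\overline X_0$. The
algebra $\K[\overline X_0]$ and the ideal of $\overline X_0\setminus
X_0$ in it are $G$-submodules of $R$. Hence $\varphi$ extends to an
automorphism of $\overline X_0$ preserving $X_0$.

(b)$\Rightarrow$(c). The natural lift $\varphi_*$ of $\varphi$ to $X$
commutes with $G$ and preserves $\theta$, hence $\omega$ and $\mu$.
Since $\varphi$ commutes with $U$ and rescales each $s_i$, it
preserves $X_0'$, and $\varphi_*(\sigma_c(x))=\sigma_c(\varphi(x))$.
So $\varphi_*$ preserves $\N$, and therefore $\Sigma$. Both
$\varphi_*$ and $a$ fix the functions $c_i|_\Sigma$ and multiply
$f|_\Sigma$ by $\lambda(a)$ for $f\in R^{(B)}_\lambda$. By assertion 2
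of Proposition \ref{Prop:cross}, they coincide on $\Sigma$.

(c)$\Rightarrow$(a). Let $\Phi$ be a $G$-equivariant automorphism of
$X$ acting on $\Sigma$ as $a$. It commutes with fiberwise
multiplication by $t\in\K^\times$ on $\Sigma$, hence on the dense set
$G\Sigma$, hence on $X$. By continuity this also holds for $t=0$. So
$\Phi$ commutes with the projection onto the zero section and covers a
$G$-equivariant automorphism $\varphi$ of $X_0$. For $f\in
R^{(B)}_\lambda$ the function $\varphi f-\lambda(a)f$ lies in $R^U$
and vanishes on $\Sigma$. It is zero by assertion 2 of Proposition
\ref{Prop:cross}. By assertion 1 of Lemma \ref{Lem:basic}, $\varphi$
is central and corresponds to $a$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Brion} M. Brion, {\it Vers une g\'en\'eralisation des espaces
sym\'etriques}. J. Algebra 134 (1990), 115--143.

\bibitem{GS} V. Guillemin, S. Sternberg, {\it Symplectic techniques in
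physics}. Cambridge University Press, 1984.

\bibitem{Knop90} F. Knop, {\it Weylgruppe und Momentabbildung}.
Invent. Math. 99 (1990), 1--23.

\bibitem{Knop93} F. Knop, {\it \"Uber Bewertungen, welche unter einer
reduktiven Gruppe invariant sind}. Math. Ann. 295 (1993), 333--363.

\bibitem{Knop94} F. Knop, {\it The asymptotic behavior of invariant
collective motion}. Invent. Math. 116 (1994), 309--328.

\bibitem{Knop96} F. Knop, {\it Automorphisms, root systems, and
compactifications of homogeneous varieties}. J. Amer. Math. Soc. 9
(1996), 153--174.

\bibitem{Knop14} F. Knop, {\it Spherical roots of spherical
varieties}. Ann. Inst. Fourier 64 (2014), 2503--2526. arXiv:1303.2466.

\bibitem{KS} J.J. Kuit, E. Sayag, {\it On the little Weyl group of a
real spherical space}. Math. Ann. 387 (2023), 433--498.
arXiv:2006.03516.

\bibitem{Losev} I.V. Losev, {\it Combinatorial invariants of algebraic
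Hamiltonian actions}. arXiv:math/0701823 (2007).

\bibitem{LV} D. Luna, Th. Vust, {\it Plongements d'espaces
homog\`enes}. Comment. Math. Helv. 58 (1983), 186--245.

\bibitem{PV} V.L. Popov, E.B. Vinberg, {\it Invariant theory}. In:
Algebraic geometry IV, Encyclopaedia Math. Sci. 55, Springer, 1994.

\bibitem{Tim06} D.A. Timashev, {\it Equivariant symplectic geometry of
cotangent bundles, II}. Moscow Math. J. 6 (2006), 389--404.
arXiv:math/0502284.

\bibitem{Tim11} D.A. Timashev, {\it Homogeneous spaces and equivariant
embeddings}. Encyclopaedia Math. Sci. 138, Springer, 2011.
arXiv:math/0602228.

\bibitem{Vinberg} E.B. Vinberg, {\it Equivariant symplectic geometry
of cotangent bundles}. Moscow Math. J. 1 (2001), 287--299.
\end{thebibliography}
\end{document}
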